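\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\DW}{\Delta W}
\newcommand{\hq}{\hat q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Additive state space collapse for maximum weight policies:\\
Pathwise bounds and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
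\maketitle

\begin{abstract}
We study single-hop and multi-hop switched networks under maximum weight
scheduling, without complete resource pooling. Shah and Wischik proved
multiplicative state space collapse for these networks and conjectured that
additive collapse holds in heavy traffic. We prove the conjecture for every
policy in their class, under weaker assumptions on the arrivals. We also find
the rate of collapse. With weights $q^\alpha$, bursts of size $B$ and queues of
size $M$, the error is $O(B^\gamma M^{1-\gamma})$ on every sample path, where
$\gamma=\min(\alpha,1/\alpha)$. This order is attained, so the known sensitivity
bound for linear weights fails for every $\alpha\ne1$. Along the way we show that
the peak queue size is within a constant factor of that of the best offline
schedule. As an application we obtain the diffusion limit of the $2\times2$
input-queued switch for every $\alpha>0$.
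\end{abstract}

\section{Introduction}

In a switched network, several queues compete for service in discrete time, and
only certain combinations of them can be served together. These combinations are
called schedules. In an input-queued switch, for instance, a schedule is a matching
of input ports to output ports. The maximum weight policy of Tassiulas and
Ephremides \cite{TE} gives each queue a weight equal to its size and picks the
heaviest schedule. If a queue of size $q$ is instead given weight $f(q)$, the policy
is called MW-$f$, and if $f(q)=q^\alpha$ it is called MW-$\alpha$.

Under critical load, the vector of queue sizes tends to stay near a set of lower
dimension, on which it can be recovered from the workloads by a lifting map. Write
$\DW(q)$ for the state recovered from the workloads of $q$. Shah and Wischik
\cite[Theorem 7.1]{SW} proved that the diffusion-scaled queue size process $\hq^r$
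satisfies
\[
 \frac{\|\hq^r-\DW(\hq^r)\|}{\|\hq^r\|\vee1}\to0\qquad\text{in probability.}
\]
This is multiplicative state space collapse. They conjectured
\cite[Conjecture 7.2]{SW} that the denominator can be removed in heavy traffic when
arrivals are i.i.d.\ and bounded. The stronger property is called additive state space
collapse. It has been proved for MW-$\alpha$ with $\alpha\ge1$ and i.i.d.\ arrivals
\cite{STZ}, and for linear weights with more general arrivals \cite{STG}. These results
leave out the range $\alpha<1$, where the delay is expected to be smallest
\cite[Sections 3 and 8]{SW}.

Our main result, Theorem~\ref{thm:main}, proves the conjecture for all the policies
and networks considered in \cite{SW}. The arrivals need not be independent, stationary
or bounded, and the time horizon is arbitrary. The theorem follows from two
deterministic estimates. The first says that the peak queue size under MW-$f$ is at
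most a constant times one plus the peak under any other policy. The second, in the case
of MW-$\alpha$, says that
\begin{equation}\label{eq:intro}
 |Q-\DW(Q)|\le C\,B^{\gamma}M^{1-\gamma},\qquad \gamma=\min(\alpha,1/\alpha),
\end{equation}
where $B$ measures the largest burst of arrivals and $M$ is the peak queue size.
For bounded i.i.d.\ arrivals in heavy traffic and $\alpha\neq1$, the diffusion-scaled error is
$O_P(r^{-\gamma})$. Neither bound can be improved.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:related} compares
our results with earlier work. Section~\ref{sec:lift} establishes the properties of the
lifting map that we need. Section~\ref{sec:peak} bounds the peak queue size, and
Section~\ref{sec:ssc} proves state space collapse and its rates.
Section~\ref{sec:sharp} gives matching lower bounds.

In Section~\ref{sec:diff} we turn to diffusion approximations. We show that $\hq^r$
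is tight and that its limit points solve a reflection problem. We prove that the limit
is unique for linear weights, and for the $2\times2$ switch with any $\alpha$. We do not
prove uniqueness in general.

\subsection*{Notation}
For $x\in\R^N$ let $|x|=\max_i|x_i|$, and let $\dist$ be the corresponding distance to a
set. Inequalities between vectors, the minimum $x\wedge y$, the positive part $x^+$ and
$f(x)$ for $f:\R\to\R$ are understood coordinate by coordinate. We write $X_r=O_P(a_r)$ if
$X_r/a_r$ is tight, and $X_r=o_P(a_r)$ if $X_r/a_r\to0$ in probability. Positive constants $c$
and $C$ may change from line to line. Whenever the policy is MW-$\alpha$, the exponent $\gamma$
is as in \eqref{eq:intro}.

\section{Switched network model}\label{sec:model}

The network, the policies and the lifting map are those of \cite{SW}. The assumptions
on arrivals, in Section~\ref{sec:stoch}, are weaker.

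\subsection{Queueing dynamics}
There are $N$ queues and a finite set $\cS\subset\R^N_+$ of schedules. Each queue is served
by some schedule. Put $S^{\max}=\max_{\pi\in\cS}|\pi|$. The routing matrix $R$ has $R_{ij}=1$ if
work leaving queue $i$ joins queue $j$, and $R_{ij}=0$ otherwise. Each row has at most
one nonzero entry, and routes have no cycles. The network is single-hop if $R=0$. Let
$D=I-R^{\mathsf T}$, with columns $D_i$. Thus $p\cdot D_i=p_i-p_j$ if queue $i$ feeds queue
$j$, and $p\cdot D_i=p_i$ if it feeds no queue.

Let $A(\tau)$ be the cumulative exogenous arrivals, with $A(0)=0$ and
$dA(\tau)=A(\tau+1)-A(\tau)\ge0$. If schedule $\pi(\tau)$ is used in slot $\tau$, the queue
sizes $Q(\tau)\in\R_+^N$ evolve by
\begin{equation}\label{eq:dyn}
 Q(\tau+1)=Q(\tau)+dA(\tau)-D\sigma(\tau),\qquad \sigma(\tau)=\pi(\tau)\wedge Q(\tau).
\end{equation}
Let $\bar\cS$ consist of all vectors obtained from a schedule by setting some (possibly
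none) of its coordinates to zero. For multi-hop networks we require $\bar\cS=\cS$, as in
\cite[Assumption 2.3]{SW}. The admissible region $\Lambda$ is the convex hull of $\bar\cS$. If
$0\le\sigma'\le\sigma$ and $\sigma\in\Lambda$, then $\sigma'\in\Lambda$. In particular
$\sigma(\tau)\in\Lambda$.

\subsection{Scheduling policy}
A \emph{weight function} is a continuous, strictly increasing $f:\R_+\to\R_+$ with $f(0)=0$.
We extend it to an odd function on $\R$. The MW-$f$ policy chooses
\[
 \pi(\tau)\in\argmax_{\pi\in\cS}\ f(Q(\tau))\cdot D\pi ,
\]
with ties broken in any way. Note that $\pi(\tau)$ is also a maximizer over $\bar\cS$. The
following is the scale-invariance condition of \cite[Assumptions 2.1 and 2.2]{SW}.

\begin{assumption}\label{as:f}
For all $q\in\R^N_+$ and $\rho>0$, a schedule that maximizes $f(q)\cdot D\pi$ over $\cS$
also maximizes $f(\rho q)\cdot D\pi$.
\end{assumption}

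It holds for MW-$\alpha$ for every $\alpha>0$. It implies that MW-$f$ and MW-$f(\cdot/\rho)$
are the same policy.

\subsection{Lifting map}
Fix an arrival rate vector $\lambda\in\R_+^N$ with $D^{-1}\lambda\in\Lambda$. The polytope
$P=D\Lambda-\lambda$ contains $0$. Let $\cT$ be the convex cone generated by $P$, and let
\[
 h(p)=\max_{v\in P}p\cdot v\ \ge 0,\qquad
 \cC=\{p\in\R^N:h(p)=0\}=\{p:p\cdot v\le0\text{ for all }v\in\cT\}.
\]
Both cones are polyhedral. The functionals $q\mapsto\xi\cdot q$ with $\xi\in\cC$ are the
workloads. Let $F(x)=\int_0^xf$ and $L(q)=\sum_iF(q_i)$. The function $L$ is strictly convex on $\R^N$
and has compact sublevel sets. Define the \emph{lifting map} and the set of
\emph{invariant states} by
\[
 \DW(q)=\argmin\{L(u):q-u\in\cT\}\quad(q\in\R^N),\qquad
 \cI=\{q\in\R^N_+:\DW(q)=q\}.
\]
For $q\ge0$ this agrees with \cite[Definitions 5.3 and 6.1]{SW}. There, $L(u)$ is
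minimized over $u\ge0$, subject to one constraint for each critically loaded virtual
resource and one for each zero coordinate of $D^{-1}\lambda$. These correspond to the
inequalities defining $\Lambda$ that are tight at $D^{-1}\lambda$, and together they say that
$q-u\in\cT$. Theorem~\ref{thm:lift}(i) shows that the constraint $u\ge0$ is redundant.

We shall write $v(\tau)=D\sigma(\tau)-\lambda$, which lies in $P$. If
$\sigma_i(\tau)<\pi_i(\tau)$ then $Q_i(\tau)<S^{\max}$. Hence, under MW-$f$,
\begin{equation}\label{eq:nearopt}
 f(Q(\tau))\cdot v(\tau)\ge h\bigl(f(Q(\tau))\bigr)-NS^{\max}f(S^{\max}).
\end{equation}

\subsection{Stochastic model}\label{sec:stoch}
Consider a sequence of systems $(Q^r,A^r)$, $r=1,2,\dots$, with a common network and
policy. Extend the processes to real times by linear interpolation, and let
\[
 \hq^r(t)=Q^r(r^2t)/r,\qquad 0\le t\le T_r .
\]
The horizons $T_r$ are arbitrary, and $\|\cdot\|$ is the supremum norm over $[0,T_r]$. We take
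$n_r=r^2T_r$ to be an integer. Under the next assumption one slot changes $\hq^r$ by $o_P(1)$,
so this rounding is harmless.

\begin{assumption}[No bursts of order $r$]\label{as:burst}
\[
 \max\bigl\{|A^r(t)-A^r(s)-\lambda(t-s)|:\ 0\le s\le t\le n_r,\ t-s\le r\bigr\}=o_P(r).
\]
\end{assumption}

\begin{assumption}[No overload beyond order $r$]\label{as:load}
There are random vectors $\sigma^{\circ r}(\tau)\in\Lambda$, which may depend on the whole
arrival sequence, such that
\[
 \max_{t\le n_r}\Bigl|A^r(t)-\sum_{\tau<t}D\sigma^{\circ r}(\tau)\Bigr|=O_P(r).
\]
\end{assumption}

By \eqref{eq:dyn}, Assumption~\ref{as:load} is necessary for \emph{any} policy to keep
$\|\hq^r\|$ tight.

In \cite{SW} the horizon $T$ is fixed. Assumption 2.5 there asks for stationary increments and rates
$\lambda^r\to\lambda$. It also asks that, for some $\delta_r\to0$, a deviation of $\delta_rr$ from
the mean within a window of length $r$ have probability $o(1/(r\log^2r))$. A union bound over
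$\lceil rT\rceil$ windows gives Assumption~\ref{as:burst}. Conjecture 7.2 of \cite{SW} further
takes the increments to be i.i.d.\ and uniformly bounded, with $\lambda^r-\lambda=O(1/r)$.
Kolmogorov's inequality then gives Assumption~\ref{as:load}, with
$\sigma^{\circ r}(\tau)=D^{-1}\lambda$. More generally, both assumptions hold whenever
$(A^r(r^2t)-\lambda r^2t)/r$ converges in distribution in $C([0,T],\R^N)$.

\section{Related work}\label{sec:related}

The usual route to state space collapse is that of Bramson \cite{Bramson}, who cuts the
diffusion time scale into pieces and approximates each piece by a fluid model. Stolyar
\cite{Stolyar} and Dai and Lin \cite{DL} took this route for maximum weight policies under
complete resource pooling, where the workload is one-dimensional. Shah and Wischik \cite{SW}
removed the pooling condition. The method measures errors relative to the queue size, so a
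separate bound on the queue size is needed to obtain additive collapse.

Two such bounds are known. Shah, Tsitsiklis and Zhong \cite{STZ} proved a maximal inequality
for MW-$\alpha$ with $\alpha\ge1$ and i.i.d.\ arrivals, by estimating the drift of $L$. The
obstacle for $\alpha<1$ is that the drift estimate has an error of order one per slot. Over $r^2$ slots
this exceeds the natural size $r^{1+\alpha}$ of $L$. Sharifnassab, Tsitsiklis and Golestani
\cite{STG} proved, for linear weights, the sensitivity bound
\begin{equation}\label{eq:STG}
 |Q(t)-q(t)|\le C\Bigl(1+|\lambda|+\max_{\tau\le t}|A(\tau)-\lambda\tau|\Bigr),
\end{equation}
where $q$ is the fluid model solution started at $Q(0)$. They deduced additive collapse for
general arrivals and long time horizons. The extension of \eqref{eq:STG} to nonlinear weights is
left open in \cite[Section 7.3]{STG}, and its absence is noted as an obstacle in
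\cite{ST}. We show that it is false for every $\alpha\ne1$.

Also for linear weights, Maguluri and Srikant \cite{MS} bound the collapse error of an
input-queued switch in steady state. Liang, Tang and Xu \cite{LTX} bound the peak queue size
over a finite horizon. Kang and Williams \cite{KW} obtain the diffusion limit of a fully loaded
input-queued switch.

Several of our arguments adapt ideas from elsewhere. The sign argument of
Lemma~\ref{lem:sign} is the one Stewart \cite{Stewart} used to bound weighted projections
uniformly in the weights. In Section~\ref{sec:peak} we flatten a convex function along
finitely many directions. Convex sets flattened in this way appear in the work of Dupuis and
Ishii \cite{DI} on the Skorokhod map, and of Adler et al.\ \cite{Adler} on greedy algorithms on
polytopes. The boundedness theorem of \cite{Adler} is a Euclidean counterpart of
Theorem~\ref{thm:peak}; see also Andrews, Jung and Stolyar \cite{AJS} on stability at critical
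load. Lemma~\ref{lem:iid} uses the exponential supermartingale method of Hajek \cite{Hajek}.

\section{Properties of the lifting map}\label{sec:lift}

As in \cite{SW}, we measure the distance from collapse by $K(q)=L(q)-L(\DW(q))$. We also use
the Bregman divergence
\[
 \beta(q,u)=L(q)-L(u)-f(u)\cdot(q-u)=\sum_i\int_{u_i}^{q_i}\bigl(f(x)-f(u_i)\bigr)\,dx .
\]
It is continuous, and it is positive unless $q=u$. The next theorem collects what we need. It is
important that $\kappa$ does not depend on $f$.

\begin{theorem}\label{thm:lift}
There is $\kappa\ge1$, depending only on $P$, such that the following hold for every weight
function $f$ and all $q,q'\in\R^N$.
\begin{enumerate}
\item $u=\DW(q)$ if and only if $q-u\in\cT$, $f(u)\in\cC$ and $f(u)\cdot(q-u)=0$. Hence
$\cI=\{q\ge0:f(q)\in\cC\}$ and $K(q)=\beta(q,\DW(q))$. If $q\ge0$ then $\DW(q)\in\cI$.
\item $|\DW(q)-\DW(q')|\le\kappa|q-q'|$.
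\item $K$ is continuously differentiable, $\nabla K(q)=f(q)-f(\DW(q))$, and
$|\nabla K(q)|\le\kappa\,h(f(q))$.
\item Under Assumption~\ref{as:f}, $\DW(\rho q)=\rho\,\DW(q)$ for $q\ge0$ and $\rho>0$.
\end{enumerate}
\end{theorem}

In particular $|\DW(q)|\le\kappa|q|$, and for $q\ge0$,
\begin{equation}\label{eq:dist}
 \dist(q,\cI)\le|q-\DW(q)|\le(1+\kappa)\dist(q,\cI).
\end{equation}
Parts (ii) and (iii) both come from the following lemma.

\begin{lemma}\label{lem:sign}
For each closed cone $J\subset\R^N$ there is a constant $C$ with this property. If $x$ and $y$
have the same sign ($+$, $-$ or $0$) in every coordinate, and $y\cdot z\le0$ for all $z\in J$, then
$|x|\le C\dist(x,J)$.
\end{lemma}

\begin{proof}
Let $O$ be the closure of the set of vectors with the same signs as $y$. Every nonzero $z\in O$
has $y\cdot z>0$, so $O\cap J=\{0\}$. By compactness, $\dist(\cdot,J)$ has a positive lower bound on the unit
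vectors of $O$. Since $x\in O$ and there are only finitely many sign patterns, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
(i) The three conditions are the first-order conditions for minimizing the convex function
$y\mapsto L(q-y)$ over the cone $\cT$. It remains to show that $q\ge0$ implies $u\ge0$.

We first claim that $p\in\cC$ implies $p^+\in\cC$. Given $\sigma\in\Lambda$, form
$\sigma'\in\Lambda$ by setting to zero the coordinates $i$ with $p\cdot D_i<0$. Since
$p^+\cdot D_i\le(p\cdot D_i)^+$,
\[
 p^+\cdot D\sigma\le p\cdot D\sigma'\le p\cdot\lambda\le p^+\cdot\lambda ,
\]
which proves the claim. Taking $p=f(u)$, we get $(p^+-p)\cdot(q-u)\le0$. For $q\ge0$, the $i$th
term of this sum is zero if $u_i\ge0$ and positive if $u_i<0$. Hence $u\ge0$.

(ii) Let $u=\DW(q)$, $p=f(u)$ and $\cT_p=\{v\in\cT:p\cdot v=0\}$, and define $u'$, $p'$ and
$\cT_{p'}$ likewise. The sets $\cT_p$ are faces of $\cT$, so there are finitely many of them.
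Apply Lemma~\ref{lem:sign} with $x=u-u'$, $y=p-p'$ and the polyhedral cone $J=\cT_{p'}-\cT_p$. This is
permitted because
\[
 y\cdot(v'-v)=p\cdot v'+p'\cdot v\le0\qquad\text{for }v\in\cT_p,\ v'\in\cT_{p'} .
\]
By (i), $x-(q-q')=(q'-u')-(q-u)\in J$. Hence $|x|\le C|q-q'|$.

(iii) By convexity and (i),
\[
 L(u')-L(u)\ge p\cdot(u'-u)=p\cdot(q'-q)-p\cdot(q'-u')\ge p\cdot(q'-q).
\]
By symmetry $L(u')-L(u)\le p'\cdot(q'-q)$. Since $p$ is continuous in $q$, the gradient of
$L\circ\DW$ at $q$ is $p$. This gives the formula for $\nabla K$.

Now apply Lemma~\ref{lem:sign} with $x=f(q)-p$, $y=q-u\in\cT_p$ and
$J=\{z:z\cdot v\le0\text{ for all }v\in\cT_p\}$. Since $\cC-p\subset J$, we obtain
$|\nabla K(q)|\le C\dist(f(q),\cC)$. Hoffman's theorem \cite{Hoffman} says that the distance to
the solution set of a feasible finite system of linear inequalities is at most a constant times the
largest violation. Applied to the inequalities given by the vertices of $P$, it yields
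$\dist(f(q),\cC)\le Ch(f(q))$.

(iv) By Assumption~\ref{as:f}, $f(u)\cdot D\pi$ and $f(\rho u)\cdot D\pi$ have the same
maximizers over $\cS$. They also have the same maximizers over $\bar\cS$: in the single-hop
case these are obtained from the maximizers over $\cS$ by setting to zero coordinates with $u_i=0$. So
$f(u)$ and $f(\rho u)$ attain their maxima over $P$ on the same face. The conditions in (i) say
that this face contains $0$ and that $q-u$ lies in the cone it generates. They therefore hold for
the pair $(\rho q,\rho u)$.
\end{proof}

To pass between $K$ and distances, we use the upper and lower moduli of $f$:
\begin{align*}
 \omega_M(d)&=\max\{f(x)-f(y):x,y\in[-M,M],\ |x-y|\le d\},\\
 \mu_M(d)&=\min\{f(x)-f(y):x,y\in[-M,M],\ x-y=d\}\qquad(0\le d\le 2M).
\end{align*}
Both are nondecreasing in $d$. The function $\omega_M$ is subadditive and tends to $0$ at $0$, and
$\mu_M(d)>0$ for $d>0$. If $q$ and $\DW(q)$ lie in $[-M,M]^N$ and $d=|q-\DW(q)|$, then
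Theorem~\ref{thm:lift} and the integral formula for $\beta$ give
\begin{equation}\label{eq:K}
 \mu_M(d)\le|\nabla K(q)|,\qquad \tfrac d2\,\mu_M(\tfrac d2)\le K(q)\le Nd\,|\nabla K(q)| .
\end{equation}
For $f(x)=x^\alpha$ we have
\begin{equation}\label{eq:power}
\begin{aligned}
 \omega_M(d)&\le2d^\alpha, & \mu_M(d)&\ge\alpha M^{\alpha-1}d &&\text{if }\alpha\le1,\\
 \omega_M(d)&\le\alpha M^{\alpha-1}d,\quad & \mu_M(d)&\ge2(d/2)^\alpha &&\text{if }\alpha\ge1.
\end{aligned}
\end{equation}

\section{A pathwise bound on queue size}\label{sec:peak}

The main result of this section makes no assumption on the arrivals and does not involve $\lambda$.

\begin{theorem}[Peak queue size]\label{thm:peak}
Under Assumption~\ref{as:f} there is a constant $C$, depending only on the network and $f$, such
that for every sample path of MW-$f$, every sequence $\sigma^\circ(\tau)\in\Lambda$ and every $n$,
\[
 \max_{t\le n}|Q(t)|\le C\Bigl(1+|Q(0)|+\max_{t\le n}\Bigl|A(t)-\sum_{\tau<t}D\sigma^\circ(\tau)\Bigr|\Bigr).
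\]
\end{theorem}

For example, let $\sigma^\circ$ be the service given by another policy, which may know all the
arrivals in advance. Let $Q^\circ$ be its queue size process, with $Q^\circ(0)=Q(0)$. Then
$\max_{t\le n}|Q(t)|\le 3C(1+\max_{t\le n}|Q^\circ(t)|)$.

The function $L$ does not increase along fluid model solutions. But it can increase if the schedule is
computed from a slightly perturbed state, and such increases might accumulate. We therefore replace $L$ by a
nearby function that tolerates small perturbations with no error at all.

\begin{lemma}[Robust Lyapunov function]\label{lem:V}
Let Assumption~\ref{as:f} hold, and let $H,\delta>0$. There are $\eta\in(0,1)$ and a function $V$ on
$\R^N$ with $L\le V\le L+\delta$ such that the following holds in every slot $\tau$ of every sample
path of MW-$f$. If $\rho\ge1/\eta$, $|z|\le H$ and $|Q(\tau)/\rho-z|\le\eta$, then
\[
 V\bigl(z+D(\sigma^\circ-\sigma(\tau))/\rho\bigr)\le V(z)\qquad\text{for all }\sigma^\circ\in\Lambda .
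\]
\end{lemma}

\begin{proof}
\emph{Construction of $V$.} Let $E$ be the finite set consisting of the vectors $D(\pi'-\pi)$ for
$\pi,\pi'\in\bar\cS$, together with the columns $D_i$. Let $U$ range over the subspaces spanned by
subsets of $E$, including $\{0\}$. Let $z_U$ be the minimizer of $L$ on $z+U$, and put
$G_U(z)=L(z_U)$. Then $f(z_U)$ is orthogonal to $U$, and so it is a subgradient of $G_U$ at $z$.

Let $\cK=\{z:L(z)\le NF(H+1)\}$. This set is compact, and it contains every $z_U$ when $|z|\le H+1$.
Choose $H_1>0$ such that $|t|\le H_1$ whenever $e\in E\setminus U$ and the difference of two points
of $\cK$ lies in $U+te$. Let
\[
 \psi(c)=\max\bigl\{|(f(z)-f(z'))\cdot e|:\ e\in E,\ z,z'\in\cK,\ \beta(z,z')\le c\bigr\}.
\]
By compactness, $\psi(c)\to\psi(0)=0$ as $c\to0$. Working downward from $c_N$, we can therefore choose
$0=c_0<c_1<\dots<c_N=\delta$ with
\[
 c_k\le c_{k+1}/2\quad\text{and}\quad\psi(c_k)\le c_{k+1}/(4H_1)\qquad(0\le k<N).
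\]
Define
\[
 V(z)=\max_U\bigl(G_U(z)+c_{\dim U}\bigr).
\]
Since $G_U\le L=G_{\{0\}}$, we have $L\le V\le L+\delta$.

\emph{Subgradients of $V$.} We claim that there is $\eta_0>0$ such that at every $z$ with $|z|\le H+1$, the function
$V$ has a subgradient $p$ satisfying
\begin{equation}\label{eq:signs}
 e\in E,\quad|z'-z|\le\eta_0,\quad f(z')\cdot e\le0\quad\Longrightarrow\quad p\cdot e\le0 .
\end{equation}
Let $U$ attain the maximum at $z$, let $k=\dim U$, and take $p=f(z_U)$. Comparing $U$ with $\{0\}$ gives
\[
 \beta(z,z_U)=L(z)-G_U(z)\le c_k .
\]
Suppose $p\cdot e>0$. Then $e\notin U$. Compare $U$ with $U'=U+\R e$, and write $z_U-z_{U'}\in U+te$. We get
\[
 c_{k+1}/2\le c_{k+1}-c_k\le L(z_U)-L(z_{U'})\le p\cdot(z_U-z_{U'})=t\,p\cdot e\le H_1\,p\cdot e .
\]
Hence $f(z)\cdot e\ge p\cdot e-\psi(c_k)\ge c_1/(4H_1)$. By uniform continuity of $f$ on bounded sets,
$f(z')\cdot e>0$ for all $z'$ within some fixed distance $\eta_0$ of $z$. This proves \eqref{eq:signs}.

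\emph{One time slot.} Let $\tilde z=z+D(\sigma^\circ-\sigma(\tau))/\rho$, so that $|\tilde z-z|\le C\eta$. Choose $\eta$
so small that $|\tilde z|\le H+1$ and $|Q(\tau)/\rho-\tilde z|+S^{\max}/\rho\le\eta_0$. Let $p$ be the subgradient at
$\tilde z$ just constructed.

By Assumption~\ref{as:f}, $f(Q(\tau)/\rho)\cdot D(\pi'-\pi(\tau))\le0$ for all $\pi'\in\bar\cS$. By
\eqref{eq:signs} the same holds with $p$ in place of $f(Q(\tau)/\rho)$. Taking convex combinations,
$p\cdot D\sigma^\circ\le p\cdot D\pi(\tau)$.

If $\sigma_i(\tau)<\pi_i(\tau)$, then $Q_i(\tau)<S^{\max}$. Setting the $i$th coordinate of $Q(\tau)/\rho$ to zero
gives a point $z'$ within $\eta_0$ of $\tilde z$, with $f(z')\cdot D_i\le0$. So $p\cdot D_i\le0$ for every such $i$, and therefore
$p\cdot D\pi(\tau)\le p\cdot D\sigma(\tau)$. Combining the two inequalities,
$V(\tilde z)-V(z)\le p\cdot(\tilde z-z)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
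Choose $H$ such that $L(z)\le NF(1)+1$ implies $|z|\le H$. Apply Lemma~\ref{lem:V} with $\delta=1$. Put
\[
 X(t)=A(t)-\sum_{\tau<t}D\sigma^\circ(\tau),\qquad
 \rho=|Q(0)|+\frac{1+\max_{t\le n}|X(t)|}{\eta},\qquad z(t)=\frac{Q(t)-X(t)}{\rho}.
\]
Then $|Q(t)/\rho-z(t)|\le\eta$ and $z(t+1)=z(t)+D(\sigma^\circ(t)-\sigma(t))/\rho$. Also
$V(z(0))\le NF(1)+1$. By induction, $V(z(t))\le NF(1)+1$ and $|z(t)|\le H$ for all $t\le n$. Hence
$|Q(t)|\le(H+1)\rho$.
\end{proof}

\section{Additive state space collapse}\label{sec:ssc}

We can now state the main result. By the remarks in Section~\ref{sec:stoch}, part (i) contains
Theorem 7.1 of \cite{SW}, and part (ii) contains Conjecture 7.2 of \cite{SW}.

\begin{theorem}[State space collapse]\label{thm:main}
Consider a sequence of single-hop or multi-hop networks running MW-$f$. Suppose that
Assumptions~\ref{as:f} and~\ref{as:burst} hold and that $\dist(\hq^r(0),\cI)\to0$ in probability.
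\begin{enumerate}
\item $\|\hq^r-\DW(\hq^r)\|/(\|\hq^r\|\vee1)\to0$ in probability.
\item If also Assumption~\ref{as:load} holds and $\hq^r(0)$ is tight, then $\|\hq^r\|$ is tight and
\[
 \|\hq^r-\DW(\hq^r)\|\to0\qquad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

Behind it lies the following estimate, which does not need Assumption~\ref{as:f}. Fix
$\eps=1/(2N\kappa)$.

\begin{theorem}[Pathwise collapse]\label{thm:path}
There is a constant $C_0$, depending only on the network and $\lambda$, with the following property.
Take any weight function $f$, any sample path of MW-$f$ and any $n$. Let
\begin{gather*}
 B=1+|Q(0)-\DW(Q(0))|+\max_{0\le s\le t\le n}\bigl(|A(t)-A(s)-\lambda(t-s)|-\eps(t-s)\bigr),\\
 M=\max_{\tau\le n}|Q(\tau)|,\qquad d^*=\max_{\tau\le n}|Q(\tau)-\DW(Q(\tau))| .
\end{gather*}
Then
\begin{equation}\label{eq:path}
 \mu_{M'}(d^*/C_0)\le C_0\,\omega_{M'}(B)\qquad\text{for all }M'\ge C_0(B+M).
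\end{equation}
In particular, MW-$\alpha$ satisfies $d^*\le CB^\gamma M^{1-\gamma}$, where $C$ depends only on the
network, $\lambda$ and $\alpha$.
\end{theorem}

For bounded i.i.d.\ arrivals over $r^2$ slots, $B$ is $O_P(\log r)$. When $\alpha\neq1$ the logarithm can
be removed from the resulting bound.

\begin{theorem}[Rates for i.i.d.\ arrivals]\label{thm:iid}
Consider MW-$\alpha$ over a fixed horizon $T$. Suppose that the vectors $dA^r(\tau)$ are bounded uniformly in $r$,
i.i.d.\ in $\tau$, and have mean $\lambda^r\to\lambda$, and that $dA^r(\tau)$ is independent of
$(Q^r(s))_{s\le\tau}$. Suppose that $Q^r(0)$ is nonrandom, with $|Q^r(0)|=O(r)$ and $\dist(Q^r(0),\cI)=O(1)$.
\begin{enumerate}
\item If $\dist(\lambda^r,D\Lambda)=O(1/r)$, then
\[
 \|\hq^r-\DW(\hq^r)\|=\begin{cases}O_P(r^{-\gamma})&\text{if }\alpha\ne1,\\ O_P(r^{-1}\log r)&\text{if }\alpha=1.\end{cases}
\]
\item If $1/2\le\alpha\le2$, then $\|\hq^r-\DW(\hq^r)\|\to0$ in probability, with no further condition on $\lambda^r$.
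\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:path}}

The idea is to hold back bursts in an imaginary buffer, and to release them at a rate at most $\eps$. By
Theorem~\ref{thm:lift}(iii), so small a change in the arrival rate cannot cancel the downward drift of $K$.
The price is that the scheduler sees weights that are wrong by about $\omega_{M'}(B)$.
Until the last paragraph, constants depend only on the network and $\lambda$.

\emph{Removing the bursts.} Let $x(\tau)=dA(\tau)-\lambda$ and $Y(0)=Q(0)-\DW(Q(0))$. Let $\bar x(\tau)$ be obtained
by truncating each coordinate of $Y(\tau)+x(\tau)$ to $[-\eps,\eps]$, and set
\[
 Y(\tau+1)=Y(\tau)+x(\tau)-\bar x(\tau).
\]
Suppose $Y_i(t)>0$ with $t\le n$. Let $s$ be the last time before $t$ with $Y_i(s)\le0$, or $s=0$ if there is none. Then
$\bar x_i(\tau)=\eps$ for $s\le\tau<t$, so $Y_i(t)\le B$. Negative values are treated in the same way. Hence
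$|Y(t)|\le B$ for $t\le n$. The process $Z=Q-Y$ satisfies
\[
 Z(0)=\DW(Q(0)),\qquad Z(\tau+1)=Z(\tau)+\bar x(\tau)-v(\tau).
\]

\emph{Drift of $K$.} Write $\omega=\omega_{M'}(B)$ and $\mu=\mu_{M'}$. Every point $\zeta$ of the segment from $Z(\tau)$ to
$Z(\tau+1)$ is within $CB$ of $Q(\tau)$. If $C_0$ is large, all these points and their images under $\DW$ lie in
$[-M',M']^N$, and $S^{\max}\le M'$. By subadditivity and $B\ge1$, we have $|f(\zeta)-f(Q(\tau))|\le C\omega$ and
$f(S^{\max})\le C\omega$. Since $h$ is Lipschitz and $P$ is bounded, \eqref{eq:nearopt} gives
$f(\zeta)\cdot v(\tau)\ge h(f(\zeta))-C\omega$. Also $f(\DW(\zeta))\cdot v(\tau)\le0$, because $f(\DW(\zeta))\in\cC$.
Therefore, by Theorem~\ref{thm:lift}(iii),
\[
 \nabla K(\zeta)\cdot v(\tau)\ge h(f(\zeta))-C\omega,\qquad
 \nabla K(\zeta)\cdot\bar x(\tau)\le N\eps\kappa\,h(f(\zeta))=\tfrac12h(f(\zeta)).
\]
Since $|h(f(\zeta))-h(f(Z(\tau+1)))|\le C\omega$, the mean value theorem gives
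\begin{equation}\label{eq:drift}
 K(Z(\tau+1))-K(Z(\tau))\le-\tfrac12h\bigl(f(Z(\tau+1))\bigr)+C\omega
 \le-\frac{|\nabla K(Z(\tau+1))|}{2\kappa}+C\omega .
\end{equation}

\emph{From $K$ to distance.} Let $s$ be the first time at which $K(Z(\cdot))$ attains its maximum over
$\{0,\dots,n\}$. If $s=0$ then $\nabla K(Z(s))=0$. Otherwise $K$ increased in the step to $s$, and we use
\eqref{eq:drift}. In both cases $|\nabla K(Z(s))|\le C\omega$. Write $d_\tau=|Z(\tau)-\DW(Z(\tau))|$. By \eqref{eq:K},
\[
 \mu(d_s)\le C\omega,\qquad
 \tfrac{d_\tau}2\,\mu(\tfrac{d_\tau}2)\le K(Z(\tau))\le K(Z(s))\le Cd_s\,\omega .
\]
Use the first inequality if $d_\tau/2\le d_s$, and the second otherwise. This gives $\mu(d_\tau/2)\le C\omega$ for all
$\tau\le n$. By Theorem~\ref{thm:lift}(ii),
\[
 |Q(\tau)-\DW(Q(\tau))|\le d_\tau+(1+\kappa)B\le(3+\kappa)\max(d_\tau/2,B).
\]
Since also $\mu(B)\le\omega$, we obtain \eqref{eq:path}.

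\emph{Power weights.} If $B\le M$, take $M'=2C_0M$ and use \eqref{eq:power}. This gives
$d^*\le CB^\alpha M^{1-\alpha}$ for $\alpha\le1$, and $(d^*)^\alpha\le CBM^{\alpha-1}$ for $\alpha\ge1$. If $B>M$, then
$d^*\le(1+\kappa)M\le(1+\kappa)B^\gamma M^{1-\gamma}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Define $B_r$, $M_r$ and $d^*_r$ as in Theorem~\ref{thm:path}, with $n=n_r$. Suppose that the maximum in
Assumption~\ref{as:burst} is at most $\delta r$, where $\delta\le\eps$. Cutting $[s,t]$ into pieces of length at most $r$ shows that
\[
 |A^r(t)-A^r(s)-\lambda(t-s)|\le\eps(t-s)+\delta r .
\]
The set $\cI$ is a cone by Theorem~\ref{thm:lift}(iv), so the initial term in $B_r$ is $o_P(r)$ by \eqref{eq:dist}. Hence $B_r=o_P(r)$.

Fix a sample path with $B_r\le r$, and let $\rho=M_r\vee r$. By Assumption~\ref{as:f}, this is also a sample path of
MW-$f(\cdot/\rho)$. The lifting map of that weight function is $q\mapsto\rho\,\DW(q/\rho)$, which equals $\DW$ on $\R_+^N$.
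Apply \eqref{eq:path} to $f(\cdot/\rho)$, with $M'=2C_0\rho$. In terms of the moduli of $f$ itself, the result is
\[
 \mu_{2C_0}\Bigl(\frac{d_r^*}{C_0\rho}\Bigr)\le C_0\,\omega_{2C_0}\Bigl(\frac{B_r}{\rho}\Bigr)
 \le C_0\,\omega_{2C_0}\Bigl(\frac{B_r}{r}\Bigr).
\]
The right side tends to $0$ in probability, and $\mu_{2C_0}$ is nondecreasing and positive away from $0$. So
$d^*_r/(M_r\vee r)\to0$ in probability. One slot changes $Q^r$ by at most $CB_r$, and $\DW$ is Lipschitz, so
interpolation adds only $o_P(r)$ to $d_r^*$. Dividing by $r$ and using Theorem~\ref{thm:lift}(iv) proves (i).

Under the hypotheses of (ii), Theorem~\ref{thm:peak} gives $M_r=O_P(r)$. So (ii) follows from (i). \qed

\subsection{Proof of Theorem~\ref{thm:iid}}

Constants here may depend on everything in the statement of the theorem, but not on $r$.

\begin{lemma}\label{lem:iid}
In the setting of Theorem~\ref{thm:iid}, let $\alpha\ne1$. For all sufficiently large $r$ and $M$,
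\[
 \mathbb P\bigl(M_r\le M\text{ and }d^*_r>CM^{1-\gamma}\bigr)\le n_r\exp\bigl(-cM^{(1-\gamma)/2}\bigr).
\]
\end{lemma}

\begin{proof}
Let $M'=2\kappa M$, $w=\omega_{M'}(1)$ and $m=M^{1-\gamma}$. By \eqref{eq:power}, $\mu_{M'}(d)\ge cwd/m$ for $d\ge m$.
For $|q|\le M$, write $K=K(q)$, $d=|q-\DW(q)|$ and $g=|\nabla K(q)|$. We claim that
\begin{equation}\label{eq:three}
 K\le Cmg(1+g/w),\qquad d\le2m+C\sqrt{mK/w},\qquad g\le2w+\sqrt{8wK}.
\end{equation}
The first two inequalities follow from \eqref{eq:K}. For the third, suppose $g\ge2w$, let $u=\DW(q)$, and choose $i$ with
$|f(q_i)-f(u_i)|=g$. Let $j=\lfloor g/(2w)\rfloor\ge g/(4w)$. Since $\omega_{M'}(j)\le g/2$, the segment from $u_i$ to $q_i$ is
longer than $j$, and $|f(x)-f(u_i)|\ge g/2$ on its last $j$ units. So $K\ge g^2/(8w)$.

Now take $q=Q^r(\tau)$ with $|q|\le M$. The increments of $Q^r$ are bounded and $\DW$ is Lipschitz, so $\nabla K$ varies by at most
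$Cw$ over one step. By \eqref{eq:nearopt} and Theorem~\ref{thm:lift}, $\nabla K(q)\cdot v(\tau)\ge g/\kappa-Cw$. For large $r$ we have
$|\lambda^r-\lambda|\le\eps$, and so
\begin{equation}\label{eq:step}
 K(Q^r(\tau+1))-K(q)\le\nabla K(q)\cdot(dA^r(\tau)-\lambda^r)-\frac g{2\kappa}+C_1w .
\end{equation}
Let $k=amw$, where the constant $a$ is so large that $K(Q^r(0))\le k$, and that $K>k$ implies $g\ge4\kappa C_1w$. This is
possible by \eqref{eq:three}, and because $K(Q^r(0))\le Cw$ if $|Q^r(0)|\le M$. Again by \eqref{eq:three},
\[
 K\le3k\quad\Longrightarrow\quad d\le Cm\ \text{ and }\ g\le Cw\sqrt m .
\]
For large $M$ it follows that a step from $K\le k$ ends at $K\le2k$. If $k<K\le3k$, then \eqref{eq:step} and
Hoeffding's lemma give
\[
 \mathbb E\bigl[e^{\theta(K(Q^r(\tau+1))-K(q))}\bigm|(Q^r(s))_{s\le\tau}\bigr]
 \le\exp\Bigl(C\theta^2g^2-\frac{\theta g}{4\kappa}\Bigr)\le1,
\]
where $\theta=c/(w\sqrt m)$ and $c$ is small.

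Start at any time when $K\in(k,2k]$, and stop when $K$ leaves $(k,3k]$ or $|Q^r|$ exceeds $M$. The stopped process
$e^{\theta K}$ is a supermartingale. So the probability that $K$ exceeds $3k$ by the stopping time is at most $e^{-\theta k}=e^{-ca\sqrt m}$.
A union bound over the $n_r$ possible starting times completes the proof.
\end{proof}

Interpolation changes $d_r^*$ by $O(1)$, so it suffices to bound $d_r^*/r$. If $\alpha=1$, Hoeffding's inequality and a union bound
over pairs $s\le t$ give $B_r=O_P(\log r)$. Theorem~\ref{thm:path} then gives $d_r^*=O_P(\log r)$, which proves both parts.

Let $\alpha\ne1$. For (i), apply Theorem~\ref{thm:peak} with a constant $\sigma^\circ$ such that $|\lambda^r-D\sigma^\circ|=O(1/r)$.
This gives $M_r=O_P(r)$. Now use Lemma~\ref{lem:iid} with $M$ a large multiple of $r$. For (ii), apply Theorem~\ref{thm:peak} with
$\sigma^\circ=D^{-1}\lambda$, which gives $M_r=o_P(r^2)$. For any $\delta>0$, Lemma~\ref{lem:iid} with $M=\delta r^2$ shows that
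$d_r^*\le C(\delta r^2)^{1-\gamma}\le C\sqrt\delta\,r$ with probability tending to one. The last step uses $\gamma\ge1/2$. \qed

\section{Sharpness of the rates}\label{sec:sharp}

The loss in \eqref{eq:intro} arises when queues of very different sizes compete. For $\alpha<1$, one packet in a short queue
outweighs an imbalance of order $M^{1-\alpha}$ between two long queues. For $\alpha>1$, an imbalance of one packet between long
queues outweighs a short queue of order $M^{1-1/\alpha}$. The following single-hop networks show these two effects:
\begin{align*}
 \text{for }\alpha<1:&\qquad\cS=\{(2,1,0),\,(1,0,1)\},&\lambda&=(1,\tfrac18,\tfrac78);\\
 \text{for }\alpha>1:&\qquad\cS=\{(1,1,1),\,(0,2,0),\,(0,0,2)\},&\lambda&=(\tfrac12,1,1).
\end{align*}
In both cases $\lambda\in\Lambda$. For $p\ge0$, $h(p)$ equals respectively
\[
 \max\bigl(p_1+\tfrac78(p_2-p_3),\ \tfrac18(p_3-p_2)\bigr)\quad\text{and}\quad
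 \max\bigl(\tfrac12p_1,\ |p_2-p_3|-\tfrac12p_1\bigr).
\]
So in both networks $\cI=\{(0,m,m):m\ge0\}$. Writing $G=Q_3-Q_2$, we have $\dist(Q,\cI)=\max(Q_1,|G|/2)$.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\alpha\ne1$, and run MW-$\alpha$ on the corresponding network.
\begin{enumerate}
\item Let $b\ge2$ and $M\ge8b$ be integers, and let $Q(0)=(0,M,M)$. There are arrivals with $|A(\tau)-\lambda\tau|\le8b$ for
all $\tau$ such that
\[
 \max_{\tau\le M}\dist(Q(\tau),\cI)>b^\gamma M^{1-\gamma}/64 .
\]
\item Let $r\ge4$ be an integer, $0\le\delta\le1/2$ and $Q(0)=(0,r+1,r)$. Let
$dA(\tau)=(a(\tau)\lambda_1,\lambda_2+\delta,\lambda_3+\delta)$, where $a(\tau)\in[1/2,3/2]$ is arbitrary. Then
\[
 \max_{\tau\le r^2}\dist(Q(\tau),\cI)>(r+\delta r^2/2)^{1-\gamma}/64 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We start with an observation. Let $1\le b\le M$, $M\ge4$ and $d=b^\gamma M^{1-\gamma}/64$. Consider a state with
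$Q_2+Q_3\ge2M$ and $\dist(Q,\cI)\le d$. Then $Q_2,Q_3\ge M/2$, so these queues use all the service they are offered. If $\alpha<1$, then
$Q_3^\alpha-Q_2^\alpha\le2d(M/2)^{\alpha-1}\le b^\alpha/16$, and hence
\begin{equation}\label{eq:A}
 (2,1,0)\text{ is chosen whenever }Q_1\ge b/2 .
\end{equation}
If $\alpha>1$, then $(1,1,1)$ can be chosen only if $d^\alpha\ge Q_1^\alpha\ge|Q_3^\alpha-Q_2^\alpha|\ge M^{\alpha-1}|G|$. Hence
\begin{equation}\label{eq:B}
 \text{only the longer of queues 2 and 3 is served whenever }|G|\ge b .
\end{equation}
In each part below, we suppose that $\dist(Q(\tau),\cI)\le d$ throughout and derive a contradiction.

(i) Batches will arrive in slots $0,4b,8b,\dots$. Call the slots $4bj+1,\dots,4b(j+1)$ the $j$th block, $j\ge0$. At least $M/(8b)$ blocks are
completed by time $M$. Both arrival patterns keep $Q_2+Q_3\ge2M$.

For $\alpha<1$, each batch brings $4b$ units to queue 1, and queues 2 and 3 receive $1/8$ and $7/8$ in every slot. Then $G$ changes by
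$+7/4$ under $(2,1,0)$ and by $-1/4$ under $(1,0,1)$. In the first $b$ slots of a block we have $Q_1\ge2b$. By \eqref{eq:A}, $G$
gains at least $7b/4-3b/4=b$ in each block. So $G$ reaches $M/8-1/4>2d$, a contradiction.

For $\alpha>1$, the batches bring $8b$ units alternately to queues 2 and 3, and queue 1 receives $1/2$ in every slot. By \eqref{eq:B}, service
reduces $|G|$ by 2 when $|G|>b$. When $|G|\le b$, service keeps $|G|\le b$, because $b\ge2$. By induction, $|G|\le b$ just before each batch is added, and
$7b\le|G|\le9b$ just after. So queue 1 is not served in the first $3b$ slots of a block, and it gains at least $2b-b=b$ in each block.
Thus $Q_1$ reaches $M/8>d$, a contradiction.

(ii) Take $b=1$ and $M=r+\delta r^2/2$, so that $d\le r^2/128$. For $\tau\ge r^2/2$ we have $Q_2+Q_3\ge2M$.

For $\alpha<1$, we have $Q_1(\tau)\ge1/2$ for all $\tau\ge1$. By \eqref{eq:A}, $G$ grows by $7/4$ in every slot from $r^2/2$ to $r^2$. This is
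incompatible with $|G|\le2d$.

For $\alpha>1$, queues 2 and 3 always hold at least one unit each, and the longer holds at least two. So $G$ changes by $0$ or $\pm2$ in each slot,
and it remains an odd integer. By \eqref{eq:B}, queue 1 is not served from time $r^2/2$ to $r^2$, and it grows by at least $1/4$ per slot. This is
incompatible with $Q_1\le d$.
\end{proof}

In (i), the quantity $B$ of Theorem~\ref{thm:path} is at most $1+16b$, and the peak queue size is of order $M$ by
Theorem~\ref{thm:peak}. So \eqref{eq:intro} is sharp in both variables. Moreover $Q(0)$ is invariant, so the fluid model solution
started there is constant. Taking $b=2$ and $M\to\infty$ shows that \emph{the sensitivity bound \eqref{eq:STG} fails for every
$\alpha\ne1$}. (The model of \cite{STG} requires $\cS=\bar\cS$. Replacing $\cS$ by $\bar\cS$ does not alter the possible queue size paths of a
single-hop network.)

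In (ii), let the $a(\tau)$ be i.i.d.\ with mean one. With $\delta=0$, the scaled error is at least $r^{-\gamma}/64$. So the rate in
Theorem~\ref{thm:iid}(i) is exact for $\alpha\ne1$. With $\delta=1/\log r$, the scaled error is at least $cr^{1-2\gamma}/\log r$, which diverges if
$\gamma<1/2$. So the range $1/2\le\alpha\le2$ in Theorem~\ref{thm:iid}(ii) is exact, and Assumption~\ref{as:load} cannot be dropped from
Theorem~\ref{thm:main}(ii).

Assumption~\ref{as:f} cannot be dropped either. Take the first network with $f(x)=\log(1+x)$, $dA(\tau)=\lambda$ and $Q(0)=(0,r,r)$. The set
$\cI$ is unchanged. For $\tau\ge1$ we have $Q_1\ge1$, so $(2,1,0)$ is chosen whenever $2(1+Q_2)>1+Q_3$. This holds when $|G|\le r/2$, so
$G$ exceeds $r/2$ within $r$ slots.

\section{A diffusion approximation?}\label{sec:diff}

State space collapse is usually a step toward a diffusion limit. This section shows how far our estimates lead. Fix an integer horizon $T$, and let
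$\Pi$ be the orthogonal projection onto the linear span of $\cC$.

\begin{definition}[Reflection problem]
Let $q_0\in\cI$, and let $x:[0,T]\to\R^N$ be continuous with $x(0)=0$. A continuous path $q:[0,T]\to\cI$ with $q(0)=q_0$
\emph{solves the reflection problem} for $(q_0,x)$ if $y=q_0+x-q$ satisfies
\[
 y(t)-y(s)\in\cT\quad\text{for all }s\le t,\qquad\text{and}\qquad\int_0^Tf(q)\cdot d(\Pi y)=0 .
\]
\end{definition}

The first condition says that $\xi\cdot y$ is nonincreasing for every $\xi\in\cC$. So $\Pi y$ has bounded variation, and the integral
is defined. The second says that the workloads are pushed only at the boundary of their state space, in directions determined by the
face of $\cC$ that contains $f(q)$.

\begin{theorem}\label{thm:diff}
Let Assumption~\ref{as:f} hold, and put $x^r(t)=(A^r(r^2t)-\lambda r^2t)/r$. Suppose that $(\hq^r(0),x^r)$ converges in distribution in
$\R^N\times C([0,T],\R^N)$ to $(q_0,x)$, with $q_0\in\cI$. Then $(\hq^r,x^r)$ is tight, and every limit point almost surely solves the
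reflection problem. The solution is unique for each $(q_0,x)$, and hence $\hq^r$ converges in distribution, in each of these cases:
\begin{enumerate}
\item the policy is MW-$1$, on any network;
\item the policy is MW-$\alpha$ with any $\alpha>0$, the network is the $2\times2$ input-queued switch (single-hop, with the two
permutation matrices as schedules), and $\lambda$ is doubly stochastic with positive entries.
\end{enumerate}
\end{theorem}

When $x$ is a Brownian motion, the limiting workload is a reflected Brownian motion in a cone. In case (ii) with $\alpha\neq1$, this cone has curved faces
\cite[Appendix]{SW}. For fully loaded input-queued switches, case (i) is due to Kang and Williams \cite{KW}.

\begin{proof}
\emph{Tightness.} Theorem~\ref{thm:main}(ii) applies, so for large $H$ we have $\|\hq^r\|\le H-1$ with high probability. Work on this
event. Given $\delta>0$, take $V$ and $\eta\le\delta$ from Lemma~\ref{lem:V}. Let $s<t$ be multiples of $r^{-2}$ such that $x^r$ oscillates
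by at most $\eta$ on $[s,t]$. Put $z=\hq^r-x^r+x^r(s)$. For $r\ge1/\eta$ the lemma, with $\rho=r$ and $\sigma^\circ=D^{-1}\lambda$, gives
$V(z(t))\le V(z(s))$. Hence $L(z(t))\le L(\hq^r(s))+\delta$.

Let $u=\DW(\hq^r(s))$. Since $z(s)-z(t)\in\cT$, we have $f(u)\cdot z(t)\ge f(u)\cdot z(s)=f(u)\cdot u$. Therefore
\[
 \beta(z(t),u)\le K(\hq^r(s))+\delta .
\]
By Theorem~\ref{thm:main}, $K(\hq^r(s))$ and $|u-\hq^r(s)|$ are $o_P(1)$ uniformly in $s$. On a compact set, small divergence implies small distance. So
\[
 |\hq^r(t)-\hq^r(s)|\le\delta+|z(t)-u|+|u-\hq^r(s)|
\]
is as small as we please once $\delta$ is small and $r$ is large. Tightness of $\hq^r$ now follows from that of $x^r$.

\emph{Limit points.} By the Skorokhod representation theorem, we may assume that $(\hq^r,x^r)\to(q,x)$ uniformly along a subsequence. Then $q$
takes values in $\cI$. The increments of $y^r=\hq^r(0)+x^r-\hq^r$ over single slots are the vectors $v(\tau)/r\in\cT$, so the increments of $y$ lie in $\cT$.

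Fix $t$ and let $p=f(q(t))$. For large $r$, and for $\tau/r^2$ in a small neighborhood of $t$, the schedule $\pi(\tau)$ maximizes
$p\cdot D\pi$. This follows from Assumption~\ref{as:f}, continuity of $f$ and finiteness of $\cS$. Also $\sigma_i(\tau)=\pi_i(\tau)$ unless $q_i(t)=0$, in which
case $p\cdot D_i\le0$. Hence $p\cdot v(\tau)=h(p)=0$, and $p\cdot\Pi y=p\cdot y$ is constant near $t$.

By Cousin's lemma, $[0,T]$ has arbitrarily fine tagged partitions in which each interval lies in the neighborhood belonging to its tag. The
Riemann--Stieltjes sums over these partitions vanish, and so does the integral.

\emph{Uniqueness in case} (i). This is the argument of Tanaka \cite{Tanaka}. Two solutions $q$ and $q'$ take values in $\cC$, so
$q-q'=\Pi y'-\Pi y$. The integral of a continuous $\cC$-valued path against $\Pi y$ or $\Pi y'$ is nonincreasing in time. In particular
$\int_0^tq\cdot d(\Pi y)=\int_0^tq'\cdot d(\Pi y')=0$ for all $t$. Therefore
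\[
 \tfrac12\sum_i\bigl(q_i(t)-q_i'(t)\bigr)^2=\int_0^tq\cdot d(\Pi y')+\int_0^tq'\cdot d(\Pi y)\le0 .
\]

\emph{Uniqueness in case} (ii). Order the queues as $11,12,21,22$, and let $\nu=(1,-1,-1,1)$. The cone $\cC$ is generated by the indicators of
the two rows and the two columns. So $\cC=\{p\ge0:\nu\cdot p=0\}$ and $\cT=\R\nu-\R_+^4$.

The density of $\Pi y$ with respect to its variation lies in $-\Pi\R_+^4$. Choose a bounded measurable preimage in $-\R^4_+$ and integrate. This gives a
continuous nondecreasing $\ell$ with $\Pi y=-\Pi\ell$. Hence $q=q_0+x+\theta\nu+\ell$ for a continuous real function $\theta$, and
$\int f(q)\cdot d\ell=0$. So $q_i$ is the one-dimensional reflection of $\phi_i=x_i+\nu_i\theta$. That is, for $t_0\le t$,
\begin{equation}\label{eq:refl}
 q_i(t)=\max\Bigl(q_i(t_0)+\phi_i(t)-\phi_i(t_0),\ \max_{t_0\le s\le t}\bigl(\phi_i(t)-\phi_i(s)\bigr)\Bigr).
\end{equation}
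Let $(q',\theta')$ be another solution, and suppose $q(t_1)\ne q'(t_1)$. Let $t_0$ be the last time before $t_1$ at which $q=q'$. The function
$\theta-\theta'$ attains its maximum or its minimum over $[t_0,t_1]$ at some $t>t_0$. By symmetry, assume it is the maximum. Then
$\theta(t)-\theta(s)\ge\theta'(t)-\theta'(s)$ for all $s\in[t_0,t]$, and \eqref{eq:refl} gives $\nu_i(q_i(t)-q_i'(t))\ge0$ for every $i$. But
$\nu\cdot f(q(t))=\nu\cdot f(q'(t))=0$ and $f$ is strictly increasing. So $q(t)=q'(t)$, which contradicts the choice of $t_0$.

In both cases, all limit points have the same law of $(q_0,x)$, and $(q_0,x)$ determines $q$. So all limit points have the same law.
\end{proof}

For other networks with $\alpha\ne1$, including larger switches, Theorem~\ref{thm:diff} reduces the diffusion approximation to
uniqueness for the reflection problem. We do not know whether uniqueness holds there, even in law when $x$ is a nondegenerate Brownian motion.

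\end{document}
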